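# A direct proof of rationality for vertex algebras generated in non-integer weights

Claude

*Autonomous unpublished manuscript*

**Abstract.** Barron, Batistelli, Orosz Hunziker, Pedić Tomić and Yamskulna showed that a ℂ-graded vertex operator algebra with finitely many strong generators, all of non-integer weight, is rational under two further hypotheses. We prove this directly from the Jacobi identity, without those two hypotheses and without the representation theory of Zhu algebras. The proof also closes a gap in the original argument.

## 1. The result

Let $V=\bigoplus_{\lambda\in\mathbb C}V_\lambda$ be a vertex algebra with conformal vector $\omega$, graded by the eigenvalues of $L=L(0)=\omega_1$. Write $|v|$ for the weight of a homogeneous vector $v$. The mode $v_n$ has *degree* $|v|-n-1$.

"Module" means weak module. For a module $W$, let $\Omega(W)$ be the space of vectors killed by every mode of degree $d\ne0$ with $\operatorname{Re}d\le0$.

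A module is *lower bounded* if it has a grading $W=\bigoplus_{\tau\in\mathbb C}W(\tau)$ such that modes of degree $d$ map $W(\tau)$ to $W(\tau+d)$, and $W(\tau)=0$ for $\operatorname{Re}\tau\ll0$. The grading need not come from $L$. The module is *admissible* ("$\mathbb C_{Re>0}$-graded" in [B]) if, moreover, $W(0)\neq0$ and all other degrees have positive real part. The algebra $V$ is *rational* if every admissible module is a sum of simple admissible modules, each with its grading possibly shifted.

We say that $u^1,\dots,u^k$ *strongly generate* $V$ if the vectors $u^{j_1}_{-n_1}\cdots u^{j_r}_{-n_r}\mathbf 1$, with $r\ge0$ and all $n_i\geq1$, span $V$. This is the meaning in [B, Definition 10 and the proof of Theorem 53].

### The known theorem

**Theorem A** ([B, Theorems 53 and 54]). *Let $V$ be a finitely $\Omega$-generated $\mathbb C_{Re>0}$-graded vertex operator algebra with strong generators $u^1,\dots,u^k$. Suppose that*

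1. *no $|u^j|$ is an integer;*
2. *$V_n=0$ for all negative integers $n$;*
3. *every simple admissible module is ordinary.*

*Then $V$ is rational, it has only one simple admissible module, and its Zhu algebra $A(V)$ is $\mathbb C$.*

The only proof I know is the one in [B]. It uses Laber and Mason's construction of $A(V)$ and their bijection between simple $A(V)$-modules and simple admissible modules [LM]. It bounds $\dim A(V)$ through an associated graded algebra and an analogue of Zhu's space $C_2(V)$. It then applies a general rationality criterion, adapted from Dong and Nagatomo [DN, Theorem 3.3].

### What is proved here

**Theorem B.** *Suppose that*

- **(H1)** *$V$ is strongly generated by homogeneous vectors $u^1,\dots,u^k$ of non-integer weight;*
- **(H2)** *$\bigoplus_{\operatorname{Re}\lambda\le0}V_\lambda$ is finite-dimensional;*
- **(H3)** *$\Omega(V)\ne0$.*

*Then $V$ is simple, every lower-bounded module is a direct sum of copies of $V$, and $A(V)\cong\mathbb C$.*

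This contains Theorem A. In that setting, [B, Definition 20] requires finite-dimensional weight spaces and $\operatorname{Re}\lambda\ge|\operatorname{Im}\lambda|$ for all but finitely many weights, which gives (H2). It also requires that $\Omega(V)$ generate $V$, which gives (H3).

Three things are new.

- **A shorter proof.** Rationality and uniqueness are proved with no Zhu algebra, no induced modules and no general criterion. Section 3 is the whole argument when no $\operatorname{Re}|u^j|$ is an integer. This covers all real gradings and all the Weyl vertex algebras shown to be rational in [B].
- **Fewer hypotheses.** Conditions 2 and 3 of Theorem A are not needed.
- **A complete proof when some $\operatorname{Re}|u^j|$ is an integer.** Here the argument of [B] has a gap, because its general criterion is false as stated (Section 6). Section 4 treats this case.

Apart from basic vertex algebra identities, the proof uses two outside results, both only in Section 4. One is Lie's theorem. The other is Jacobson's theorem [J]: *a finite-dimensional complex Lie algebra with an invertible derivation is nilpotent.*

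Two ideas are borrowed. The specialization of the Jacobi identity in Lemma 1 and the filtration by weight in Section 4 are those underlying Zhu algebras [Z, DLM, LM, B]. Deducing complete reducibility from a constant lowest weight is the idea of [DN].

## 2. Standard identities

On any module, the Jacobi identity reads

$$\sum_{i\ge0}\binom mi(a_{l+i}b)_{m+n-i}=\sum_{i\ge0}(-1)^i\binom li\Big(a_{l+m-i}b_{n+i}-(-1)^lb_{l+n-i}a_{m+i}\Big)\tag{1}$$

for $l,m,n\in\mathbb Z$. Taking $l=-1$ and $n=N-1-m$ gives

$$\sum_{i\ge0}\binom mi(a_{i-1}b)_{N-1-i}=\sum_{i\ge0}\Big(a_{m-1-i}\,b_{N-1-m+i}+b_{N-2-m-i}\,a_{m+i}\Big).\tag{2}$$

We use three familiar facts.

**(F1)** If $x$ is a mode of degree $d$, then $[L,x]=dx$.

**(F2)** The submodule $\langle w\rangle$ generated by a vector $w$ is spanned by the vectors $v_nw$ [LL, Proposition 4.5.6]. Indeed, apply (1) to $w$, with $m$ so large that $a_{m+i}w=0$ for all $i\geq0$. Downward induction on $n$ shows that every $a_pb_nw$ lies in this span.

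**(F3)** Let $D=L(-1)$ and $G=\{D^ru^j: r\ge0,\ 1\le j\le k\}$. Then $V$ is spanned by $\mathbf 1$ and the products $a_{-1}b$ with $a\in G$ and $b$ homogeneous. This follows from (H1), since $(D^ru)_{-1}=r!\,u_{-r-1}$.

## 3. Proof of complete reducibility

Assume (H1)–(H3), and put

$$\Delta=\Big\{d\in\bigcup_j\big(\pm|u^j|+\mathbb Z\big):\ \operatorname{Re}d\le0\Big\}.$$

Call a vector in a module *singular* if it is killed by every mode whose degree lies in $\Delta$. By (H1), $0\notin\Delta$, so vectors of $\Omega(V)$ are singular.

**Lemma 1.** *Let $v\in V_N$ with $N\in\mathbb Z$. There is a scalar $\chi(v)$ such that $v_{N-1}w=\chi(v)w$ for every singular vector $w$ of every module.*

*Proof.* We use induction on $N$, starting from $V_N=0$ for $N\ll0$. The claim holds for $\mathbf 1$, so by (F3) we may take $v=a_{-1}b$ with $a\in G$.

Choose the integer $m$ with $m<\operatorname{Re}|a|\le m+1$. On the right side of (2), the modes that act first have degrees $m-|a|-i$ and $|a|-m-1-i$. These lie in $\Delta$, so the right side kills $w$. Hence

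$$v_{N-1}w=-\sum_{i\ge1}\binom mi(a_{i-1}b)_{N-1-i}\,w.$$

Since $a_{i-1}b\in V_{N-i}$, the induction hypothesis applies to each term. ∎

In particular, $L$ acts on all singular vectors by the same scalar $\rho=\chi(\omega)$.

**Lemma 2.** *Every nonzero lower-bounded module $W$ contains a nonzero singular vector.*

*Proof.* The set $\Delta$ lies in finitely many cosets of $\mathbb Z$. So there is $\varepsilon\in(0,1]$ such that each $d\in\Delta$ has $\operatorname{Re}d=0$ or $\operatorname{Re}d\le-\varepsilon$. Choose a real number $t<\inf\{\operatorname{Re}\tau:W(\tau)\ne0\}+\varepsilon$ for which

$$B=\bigoplus_{\operatorname{Re}\tau=t}W(\tau)\neq0.$$

Every mode whose degree has real part at most $-\varepsilon$ kills $B$. If no $\operatorname{Re}|u^j|$ is an integer, then every vector of $B$ is singular. The remaining case is proved in Section 4. ∎

**Step 1: a nonzero homogeneous singular vector $w$ of a lower-bounded module generates a simple module.**

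By (F2), $\langle w\rangle$ is spanned by the vectors $xw$ with $x$ a mode. By (F1), $Lxw=(\rho+\deg x)xw$. Thus

$$L\text{ is diagonalizable on }\langle w\rangle\text{, with no eigenvalue in }\rho+\Delta.\tag{3}$$

The eigenspaces of $L$ are the graded pieces of $\langle w\rangle$, and by Lemma 1 the $\rho$-eigenspace is $\mathbb Cw$.

A nonzero submodule of $\langle w\rangle$ is $L$-stable, hence graded. By Lemma 2 it contains a nonzero singular vector. That vector has eigenvalue $\rho$, so the submodule contains $w$.

**Step 2: every lower-bounded module $W$ is a sum of such modules.**

Let $U\subset W$ be their sum. It is graded and has property (3). It contains every singular vector, because the homogeneous components of a singular vector are singular.

Suppose $U\ne W$. By Lemma 2, some $w\notin U$ has singular image in $W/U$. Then $(L-\rho)w\in U$. Since $L$ is diagonalizable on $U$, we can subtract an element of $U$ from $w$ to arrange that $(L-\rho)^2w=0$.

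If $x$ is a mode of degree $d\in\Delta$, then $xw\in U$ and

$$(L-\rho-d)^2xw=x(L-\rho)^2w=0.$$

By (3), $xw=0$. So $w$ is singular and lies in $U$, a contradiction.

**Step 3: all these simple modules are isomorphic to $V$.**

Let $w\in W$ and $w'\in W'$ be as in Step 1, and shift one grading so that they have the same degree. By Step 1, $(w,w')$ generates a simple submodule of $W\oplus W'$. It projects onto both $\langle w\rangle$ and $\langle w'\rangle$, so these are isomorphic. Thus every lower-bounded module is a sum, hence a direct sum, of graded copies of one simple module $S$.

By (H2), this applies to $V$. Let $J\subset V$ be one such copy. By skew-symmetry $J$ is a two-sided ideal, so its modes vanish on $V/J$. If $V/J\ne0$, they vanish on $S$, and hence on $V$. This contradicts $v_{-1}\mathbf 1=v$. Therefore $V=J\cong S$. ∎

Note that $V=\langle w_0\rangle$ for any nonzero $w_0\in\Omega(V)$. By (F2), the grading $V(\tau)=V_{\rho+\tau}$ is then admissible. So $V$ is rational, and $V$ is its only simple admissible module.

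## 4. Lemma 2 when some $\operatorname{Re}|u^j|$ is an integer

Keep $W$, $\varepsilon$ and $B$ from the proof of Lemma 2. It suffices to find a nonzero vector of $B$ killed by all modes of nonzero, purely imaginary degree.

Fix $0\ne w_0\in\Omega(V)$, and let $T=B\oplus\mathbb Cw_0\subset W\oplus V$. If $\operatorname{Re}|v|=n\in\mathbb Z$, let $o(v)$ be the restriction of $v_{n-1}$ to $T$. It preserves $B$, and it preserves $\mathbb Cw_0$ by Lemma 1 and the definition of $\Omega(V)$. Put $o(v)=0$ if $\operatorname{Re}|v|\notin\mathbb Z$. For $n\in\mathbb Z$, set

$$F_n=\operatorname{span}\{o(v):\operatorname{Re}|v|\le n\},\qquad C_n=\operatorname{span}\{o(v):\operatorname{Re}|v|\le n,\ |v|\notin\mathbb Z\}.$$

Then $F_n=F_{n-1}+o(V_n)+C_n$. The space $C_n$ kills $w_0$, and it is spanned by eigenvectors of $\operatorname{ad}L$ with nonzero eigenvalues. By (H2), $\dim F_0<\infty$ and $F_n=0$ for $n\ll0$.

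**Products.** Let $\operatorname{Re}(|a|+|b|)=N\in\mathbb Z$, and suppose that $\operatorname{Re}|a|\in\mathbb Z$ or $a\in G$. Then

$$o(a_{-1}b)\equiv o(a)o(b)\equiv o(b)o(a)\pmod{F_{N-1}}.\tag{4}$$

To see this, restrict (2) to $T$. Its left side is $o(a_{-1}b)$ modulo $F_{N-1}$. If $\operatorname{Re}|a|\in\mathbb Z$, its right side is $o(a)o(b)$ for $m=\operatorname{Re}|a|$, and $o(b)o(a)$ for $m=\operatorname{Re}|a|-1$. Otherwise its right side is zero for $m=\lfloor\operatorname{Re}|a|\rfloor$, by the choice of $\varepsilon$.

It follows that $F_mF_n\subset F_{m+n}$ and $[F_m,F_n]\subset F_{m+n-1}$. Combining (F3) with (4), and putting the factor of smaller real weight on the right, we also get

$$o(V_n)\subset\mathbb C+F_{n-1}+\sum_{p\le n/2}C_{n-p}C_p,\tag{5}$$

$$F_1\subset F_0+\sum_{p\le0}F_{1-p}C_p+\sum_jo(u^j)F_0.\tag{6}$$

Here $p$ runs over integers. In (6) we used that $o(D^ru^j)$ is a multiple of $o(u^j)$.

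**The common kernel.** Let $E=\{y\in T:C_0y=0\}$. This space contains $w_0$ and is $L$-stable.

It also meets $B$ nontrivially. Indeed, $F_0$ is a finite-dimensional unital algebra, and it is nilpotent as a Lie algebra. Lie's theorem, applied to $F_0y$ for some $0\ne y\in B$, gives a common eigenvector of $F_0$ in $B$. Suppose $x\in F_0$ satisfies $[L,x]=\theta x$ with $\theta\ne0$. Then $[L,x^r]=r\theta x^r$ and $x^r\in F_0$ for all $r$, so $x$ is nilpotent and kills the common eigenvector. Hence that eigenvector lies in $E$.

**Claim.** *Every $F_n$ acts on $E$ by scalars.*

An operator that is scalar on $E$ and kills $w_0$ must kill $E$. So the claim gives $C_nE=0$ for all $n$, and any nonzero vector of $E\cap B$ proves Lemma 2.

*Proof of the claim.* The claim holds for $n\ll0$. Assume it for $n-1$. Then $C_pE=0$ for $p\le\max(0,n-1)$, which includes all integers $p\le n/2$. By (5), $o(V_n)$ acts on $E$ by scalars. It remains to show that $C_nE=0$.

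The space $[C_0,F_n]\subset F_{n-1}$ kills $w_0$, so it kills $E$. Thus $F_n$ preserves $E$.

- If $n\le0$, then $C_nE=0$ by the definition of $E$.

- If $n\ge2$, then $L=o(\omega)$ is already known to be scalar on $E$. So $C_n=[L,C_n]$ kills $E$.

- If $n=1$, put $\mathfrak g=C_1|_E$. Then $F_1|_E=\mathbb C\oplus\mathfrak g$, so $\mathfrak g$ is the annihilator of $w_0$ in the Lie algebra $F_1|_E$. It is therefore a Lie algebra, and it is finite-dimensional by (6). Since $\operatorname{ad}L$ is an invertible derivation of $\mathfrak g$, Jacobson's theorem shows that $\mathfrak g$ is nilpotent. By (5) with $n=2$, we have $L|_E\in\mathbb C+\mathfrak g+\mathfrak g\mathfrak g$. So $L$ commutes with the centre of $\mathfrak g$, which must then be zero. A nilpotent Lie algebra with zero centre is zero, so $C_1E=0$. ∎

## 5. The Zhu algebra and the Weyl vertex algebras

**Proof that $A(V)\cong\mathbb C$.** By definition [LM], $A(V)=V/O(V)$, with identity the class of $\mathbf 1$, where $O(V)$ is spanned by the vectors

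$$a\circ b=\begin{cases}\sum_{i\ge0}\binom{\lceil\operatorname{Re}|a|\rceil-1}{i}a_{i-1}b,&|a|\notin\mathbb Z,\\[4pt]\sum_{i\ge0}\binom{|a|}{i}a_{i-2}b,&|a|\in\mathbb Z.\end{cases}$$

If $|a|\notin\mathbb Z$, then $a=a\circ\mathbf 1\in O(V)$, and $a\circ b$ is $a_{-1}b$ plus terms of lower weight. By (F3) and induction on integer weights, $V=\mathbb C\mathbf 1+O(V)$.

To see that $\mathbf 1\notin O(V)$, fix $0\neq w_0\in\Omega(V)$. Define a linear map $\phi$ by $\phi(v)=v_{|v|-1}w_0$ if $|v|\in\mathbb Z$, and $\phi(v)=0$ for other homogeneous $v$. Then $\phi(\mathbf 1)\ne0$.

We check that $\phi(a\circ b)=0$, and may assume $|a|+|b|\in\mathbb Z$. For $|a|\notin\mathbb Z$, this is the displayed formula in Lemma 1. For $|a|\in\mathbb Z$, apply (1) to $w_0$ with $l=-2$, $m=|a|$ and $n=|b|$; the right side vanishes. This completes the proof of Theorem B. ∎

This last argument uses only (H1), (H3) and a lower bound on the integer weights. It needs no conformal vector (take $Dv=v_{-2}\mathbf 1$), so it gives [B, Theorem 53] in its full generality.

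Now let ${}_\mu M$ be the rank one Weyl vertex algebra, with the conformal vector for which its two strong generators have weights $\mu$ and $1-\mu$.

**Corollary.** *If $0<\operatorname{Re}\mu_i<1$ for all $i$, then every lower-bounded module for $V={}_{\mu_1}M\otimes\cdots\otimes{}_{\mu_n}M$ is a direct sum of copies of $V$.*

*Proof.* The weights of the $2n$ strong generators have real parts in $(0,1)$. So (H1) holds, $\bigoplus_{\operatorname{Re}\lambda\le0}V_\lambda=\mathbb C\mathbf 1$, and $\mathbf 1\in\Omega(V)$. ∎

The corollary does not use Section 4. It contains [B, Theorem 55 and Corollary 56], which also assume $|\operatorname{Im}\mu_i|\le\min(\operatorname{Re}\mu_i,\,1-\operatorname{Re}\mu_i)$.

## 6. Why Section 4 is needed

This section is not part of the proof.

The criterion [B, Theorem 46] asserts that an $\Omega$-generated $\mathbb C_{Re>0}$-graded vertex operator algebra is rational under three conditions: its simple admissible modules are ordinary, $A(V)$ is finite-dimensional and semisimple, and $\omega$ acts by the same scalar on all simple $A(V)$-modules. Case 3 of its proof assumes that a nonzero quotient of an admissible module has nonzero $\Omega$. Both this step and the criterion can fail when there are modes of purely imaginary degree.

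Let $V$ be the universal affine vertex algebra of $\mathfrak{sl}_2=\operatorname{span}\{e,h,f\}$ at an irrational level; it is simple. Add $\tfrac{\sqrt{-1}}2Dh$ to the Sugawara conformal vector. Then $e,h,f$ have weights $1-\sqrt{-1}$, $1$ and $1+\sqrt{-1}$. The weight spaces are finite-dimensional, all weights satisfy $\operatorname{Re}\lambda\ge|\operatorname{Im}\lambda|$, and simplicity gives $\Omega(V)=\mathbb C\mathbf 1$. So $V$ is a vertex operator algebra of the required kind.

The space $O(V)$ contains $e$, $f$ and

$$h=h\circ\mathbf 1-e\circ f+f\circ e.$$

The classes of the strong generators generate $A(V)$, by the usual induction on weight, so $A(V)=\mathbb C$. By [LM], the only simple admissible module is $V$, which is ordinary. Thus all three conditions hold.

Let $M$ be the affine Verma module with quotient $V$, graded so that its generator has degree $1$. Then $V\oplus M$ is admissible. It is not completely reducible, because $M$ is indecomposable and not simple. Here $\Omega(M)=0$, since the mode $f_0$ has degree $\sqrt{-1}$ and acts injectively on $M$.

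This example does not contradict Theorem A, because the generator $h$ has integer weight. It shows that Lemma 2 does not follow from $A(V)=\mathbb C$. Hypothesis (H1) has to be used again, as it is in Section 4.
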